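# The coincidence problem in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be any lattice or finitely generated $\mathbb Z$-module in $\mathbb R^d$. We determine the asymptotic number of its simple and multiple coincidence site modules of index at most $X$. It is $cX^a(\log X)^{b-1}$, where $a$ and $b$ are read off from an algebra with involution attached to $\Gamma$. There is no hypothesis on dimension, rationality or class number. For rational lattices, we prove that multiple coincidences obey a local–global principle with density one, and that the counting functions are multiplicative exactly when the class number is one. We compute the Euler factors of maximal lattices in every dimension. This gives the exact generating functions of $E_6$, $E_7$, $E_8$ and other root lattices.

## 1. Introduction

### 1.1 The problem and earlier work

A *module* is a finitely generated subgroup $\Gamma\subset\mathbb R^d$ that spans $\mathbb R^d$. Lattices are the discrete modules; dense modules describe quasicrystals. Put $V=\mathbb Q\Gamma$. The coincidence isometries of $\Gamma$ form the group
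$$\mathrm{OC}(\Gamma)=\{R\in \mathrm O(d): RV=V\}.$$
We call the modules $R\Gamma$, for $R\in\mathrm{OC}(\Gamma)$, the *copies* of $\Gamma$. An *$\ell$-fold coincidence site module* (CSM, or CSL for a lattice) is an intersection $\Gamma\cap N_1\cap\dots\cap N_\ell$ with copies $N_j$, not necessarily distinct. The value $\ell=\infty$ allows any finite number of copies.

For $1\le\ell\le\infty$, let $f_\ell(m)$ be the number of $\ell$-fold CSMs of index $m$ in $\Gamma$. Let $f_0(m)$ be the number of copies $N$ with $[\Gamma:\Gamma\cap N]=m$. For a lattice, $|\mathrm O(\Gamma)|f_0(m)$ is the number of coincidence isometries of index $m$. The coincidence problem asks for these functions, their support and their growth.

The known solutions concern particular modules with $d\le4$, where rotations are parametrized by complex numbers or quaternions.

* Baake [B] treats the principal examples in these dimensions.
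* Baake, Pleasants and Rehmann [BPR] treat imaginary parts of maximal quaternion orders of class number one.
* The four-dimensional hypercubic lattices, $A_4$ and the icosian ring were treated by Baake, Grimm, Heuer and Zeiner. Multiple coincidences have been counted for planar cyclotomic modules and cubic lattices. See the survey [BZ].
* For $d\ge5$ there are index formulas for special isometries [Zo], but [BZ] describes the known results as rudimentary.

The paper [BPR] closes by asking about Bravais types, multiple coincidences, larger class numbers, and higher dimensions, "even for the class of root lattices".

Results from other areas bear on $f_0$. Chenevier [C1, C2] proves equidistribution of Kneser neighbours. For a rational lattice, the graph of $R$ is a rational point of an orthogonal Grassmannian whose height is the coincidence index, so the growth of $\sum f_0(m)$ can be deduced from [FMT]. I claim no novelty for that special case. Counting CSMs is a different problem, because a varying and in general unbounded number of copies gives the same intersection.

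### 1.2 General modules

Write $x^*$ for the transpose of $x$, and put
$$A=\{x\in \mathrm{End}(\mathbb R^d): xV\subset V,\ x^*V\subset V\}.$$
This is a semisimple $\mathbb Q$-algebra whose simple factors $A_i$ are stable under $*$ (§2.1). For a factor, let $E$ be its centre and $F\subset E$ the fixed field of $*$. Define positive integers $n,k$ by
$$\dim_E A_i=n^2,\qquad \dim_E A_iV=nk.$$
Define $\kappa$ by the following table.

| type of $*$ on $A_i$ | $\kappa$ for $\ell=0$ | $\kappa$ for $\ell\ge1$ |
|---|---|---|
| orthogonal | $n-1$ | $n-1$ |
| symplectic | $n+1$ | $n$ |
| unitary | $n$ | $n$ |

Discard the orthogonal factors with $n=1$. If no factor remains, $\mathrm{OC}(\Gamma)$ is finite. Otherwise let $a$ be the maximum of $\kappa/k$. Call the factors attaining it *dominant*, and let $b$ be their number.

**Theorem 1.** *Let $\Gamma$ be any module with $\mathrm{OC}(\Gamma)$ infinite. For each $0\le\ell\le\infty$ there is $c_\ell>0$ such that*
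$$\sum_{m\le X}f_\ell(m)\sim c_\ell\,X^a(\log X)^{b-1}.$$

For example:

* A *rational* lattice, meaning one with rational inner products, has $A=\mathrm{End}(V)$. The growth is $X^{d-1}$.
* The same holds when $V=F^d$ for a number field $F\subset\mathbb R$. This includes the modules of [BPR], with both class number assumptions removed.
* For $\mathbb Z^2\perp\alpha\mathbb Z^2$ with $\alpha^2\notin\mathbb Q$, the growth is $X\log X$.
* A lattice of rank two over the Hurwitz ring, with a generic quaternion-hermitian metric, has one symplectic factor with $n=2$, $k=4$. Its copies grow like $X^{3/4}$, but its CSLs only like $X^{1/2}$.

Let $\mathbf G$ be the identity component of the algebraic $\mathbb Q$-group $\{x\in A:x^*x=1\}$. Its finite adelic points act on the full $\mathbb Z$-lattices in $V$. The *genus* of $\Gamma$ is the set of all $gN$, with $g\in\mathbf G(\mathbb A_f)$ and $N$ a copy.

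Replacing copies by members of the genus defines *virtual* CSMs and counting functions $\hat f_\ell\ge f_\ell$. They are determined by $p$-adic data. The proof of Theorem 1 gives the same asymptotic formula for $\hat f_\ell$, with a constant $\hat c_\ell$.

**Theorem 2 (local–global principle).** *Suppose that all remaining factors are dominant, as happens when $A$ is simple. Then $c_\ell=\hat c_\ell$ for $2\le\ell\le\infty$. That is, almost every virtual $\ell$-fold CSM is an $\ell$-fold CSM.*

Here and below, "almost every" means that the proportion tends to $1$ when the objects are ordered by index.

### 1.3 Rational lattices and root lattices

For a rational lattice, the genus is the usual one and each $\hat f_\ell$ is multiplicative. Let
$$w=\frac{|\mathrm O(\Gamma)|^{-1}}{\sum_N|\mathrm O(N)|^{-1}},$$
where $N$ runs over the isometry classes in the genus. Thus $w=1$ means class number one.

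**Theorem 3.** *Let $\Gamma$ be a rational lattice of dimension $d\ge2$.*

1. *We have $c_0=w\hat c_0$ and $w\hat c_1\le c_1\le\hat c_1$. Moreover, $c_1=\hat c_1$ if and only if $w=1$.*
2. *For each $0\le\ell\le\infty$, the function $f_\ell$ is multiplicative if and only if $\Gamma$ has class number one.*
3. *If $d\ge3$ and $\ell\ge1$, almost every $\ell$-fold CSL is triclinic: its only symmetries are $\pm1$.*

Zeiner [Z] asked whether multiplicativity of $f_1$ implies that of $f_0$. By part 2 it does for rational lattices. An example in §5 shows that it does not in general.

For exact formulas, let $\Gamma$ be an even lattice with $Q(x)=\frac12(x,x)$. Suppose that $L=\Gamma\otimes\mathbb Z_p$ is *maximal*, meaning that $Q$ is not integral on any larger lattice. This holds for all but finitely many $p$. Let $r$ be the Witt index of $L\otimes\mathbb Q_p$, and put
$$z(j)=\#\{x\in L^\vee/L:\ p^jQ(x)\in\mathbb Z_p\},\qquad z=z(1).$$
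For a partition $\lambda$ with $m\le r$ parts and conjugate $\lambda'$, define, using Gaussian binomials,
$$H_\lambda=\binom rm_{\!p}\prod_{i=1}^m(z+p^{d-r-i})\prod_{j\ge2}\binom{\lambda'_{j-1}}{\lambda'_j}_{\!1/p}p^{\,d\lambda'_j-\lambda'_j(3\lambda'_j+1)/2}.$$

**Theorem 4.** *Under these assumptions, including for $p=2$,*
$$\sum_{j\ge0}\hat f_0(p^j)t^j=\prod_{j=0}^{r-1}\frac{1+zp^jt}{1-p^{d-2-j}t},\qquad
\sum_{j\ge0}\hat f_1(p^j)t^j=\sum_\lambda\frac{H_\lambda\,t^{|\lambda|}}{z(\lambda_1)\cdots z(\lambda_m)}.$$

The first formula is in substance the trivial-representation case of the local identities for standard $L$-functions [GPR, MS]. We prove both formulas by direct counting.

**Theorem 5.** *Let $\Gamma$ be $\mathbb Z^d$ or an irreducible root lattice of rank $d$, with $d\ge5$. Every positive integer is a coincidence index, and $f_0(m)\sim w\hat f_0(m)$ as $m\to\infty$. For*
$$A_5,\ A_6,\ D_5,\ D_6,\ D_7,\ E_6,\ E_7,\ E_8,\ \mathbb Z^5,\ \mathbb Z^6,\ \mathbb Z^7,$$
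*the Dirichlet series of $f_0$ and $f_1$ are the explicit Euler products given in §7.*

I do not obtain error terms. Nor do I evaluate the Euler factors of even lattices at non-maximal primes, such as $p=2$ for $A_7$ and $D_8$, or the factor of $\mathbb Z^d$ at $2$ when $8\mid d$. Theorems 1–3 do cover these lattices.

**Method.** We split a virtual CSM into a *core* and a squarefree part. Cores are sparse (§2). For a fixed core, whether the module is a CSM depends on the position of the squarefree part in a finite class set. We control that position in §3, using adelic mixing, Wirsing's mean value theorem and a second moment calculation.

## 2. Local structure

### 2.1 The groups

The algebra $A$ acts faithfully on $V$, so it is finite-dimensional. If $x$ lies in its radical, then $x^*x$ is symmetric and nilpotent, so $x=0$. If $e$ is a primitive central idempotent, then so is $e^*$, and $e^*e\ne0$ forces $e^*=e$.

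Clearly $\mathrm{OC}(\Gamma)=\{x\in A:x^*x=1\}$. We have $\mathbf G=\prod_i\mathrm{Res}_{F_i/\mathbb Q}G_i$, where $G_i$ is a form of $\mathrm{SO}_n$, $\mathrm{Sp}_n$ or $\mathrm{GL}_n$. Choose a finite set $\mathcal R\ni1$ with $\mathrm{OC}(\Gamma)=\mathbf G(\mathbb Q)\mathcal R$.

Since $V\subset\mathbb R^d$, a coincidence isometry has no rational eigenvalue on $V$ other than $\pm1$. Hence each $G_i$ is anisotropic, and $G_i(F_i)\backslash G_i(\mathbb A_{F_i})$ is compact [PR, Ch. 5]. Also $\mathbf G$ has determinant $1$ on $V$, so all members of the genus have the same covolume in $V\otimes\mathbb R$.

For an orthogonal factor with $n=2$, the skew elements generate a quadratic field extension of $F$, and $G_i$ is its norm-one torus. We replace $A_i$ by this field and regard it as unitary with $n=1$. This changes neither $k$ nor $\kappa$. Orthogonal factors now have $n\ge3$.

We use Eichler's normal form [OM, §§82, 91]. Maximal lattices $L,N$ in a quadratic space over a local field, with integers $\mathfrak o$ and uniformizer $\pi$, can be written as
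$$L=L_0\perp\bigoplus_{i=1}^r(\mathfrak oe_i+\mathfrak oe_i'),\qquad N=L_0\perp\bigoplus_{i=1}^r(\pi^{-\lambda_i}\mathfrak oe_i+\pi^{\lambda_i}\mathfrak oe_i').\tag{1}$$
Here $L_0$ is anisotropic, the $(e_i,e_i')$ are mutually orthogonal hyperbolic pairs, and $\lambda_1\ge\dots\ge\lambda_r\ge0$.

### 2.2 Places and neighbours

A *place* $v$ is a factor together with a finite prime of its field $F$. Write $q=q_v$ for the residue cardinality and $G$ for the group of the factor.

Let $W$ be the simple module of $A_v=A_i\otimes_FF_v$, or the sum of its two simple modules if $v$ splits in $E\neq F$. If $\delta$ is the Schur index, the $v$-part of $V\otimes\mathbb Q_p$ is $W^{k/\delta}$. Choose a lattice $\Lambda=\Lambda_v\subset W$ stable under the maximal order of $\mathrm{End}_{A_v}(W)$. In the orthogonal case with $\delta=1$, the space $W$ is quadratic, and we require $\Lambda^\vee$ to be maximal.

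Outside a finite set $S$ of rational primes, $p$ is odd, the centres are unramified, and $\delta=1$. We may also assume that $\mathcal R$ fixes $\Gamma_p$, and that the $*$-stable order $\{x\in A:x\Gamma+x^*\Gamma\subset\Gamma\}$ is maximal at $p$. By Morita equivalence we can then take
$$\Gamma_p=\bigoplus_{v\mid p}\Lambda_v^{\,k},$$
with each $\Lambda_v$ self-dual. Discarded factors contribute a fixed summand, which we suppress. Places outside $S$ are *good*, and we may enlarge $S$ at will. Let $K_v$ be the stabilizer of $\Lambda_v$ in $G(F_v)$.

Fix $\ell$. For $\ell=0$, the *local objects* at $v$ are the lattices $g\Lambda$ with $g\in G(F_v)$. For $\ell\ge1$, they are the intersections of $\Lambda$ with $\ell$ such lattices. Define their *heights* by
$$h(M)=[\Lambda:\Lambda\cap M]^{1/\delta}.$$
At a good place, a local object contributes $h^k$ to the index.

At a good place, a local object of height $q$ is *elementary*. An elementary lattice $g\Lambda$ is a *neighbour*, and it lies *above* the elementary sublattice $\Lambda\cap g\Lambda$. These objects are as follows.

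* **Orthogonal case.** Elementary sublattices $M$ correspond to the $q^{n-2}(1+O(1/q))$ isotropic lines of $\Lambda/\pi\Lambda$. The two isotropic lines of $M^\vee/M$ give $\Lambda$ and one neighbour.
* **Symplectic case.** All $(q^n-1)/(q-1)$ sublattices of index $q$ occur. The lines of $M^\vee/M$ give $\Lambda$ and $q$ neighbours.
* **Unitary case, $v$ split.** Here $\Lambda=\Lambda_0\oplus\Lambda_0^\vee$ and $G(F_v)=\mathrm{GL}_n(F_v)$. There are $2(q^n-1)/(q-1)$ elementary sublattices, each with one neighbour above it.
* **Unitary case, $v$ inert.** Heights are powers of $q^2$, so there are no elementary objects.

In all cases, any two distinct lattices among $\Lambda$ and the neighbours above one $M$ are neighbours of each other. The set of neighbours of $\Lambda$ is $K_vt_v\Lambda\cup K_vt_v^{-1}\Lambda$. Here $t_v=\mathrm{diag}(\pi,1,\dots,1,\pi^{-1})$ in the first two cases and $t_v=\mathrm{diag}(\pi,1,\dots,1)$ in the third. The two orbits have equal size and may coincide.

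**Lemma 2.1.** *At every place, good or not, the number of local objects of height $q^j$ is*
$$O\big((j+1)^{2n}q^{(\kappa-1)j}\big).$$
*The implied constant is independent of $v$ and $j$.*

*Proof.* First let $\ell=0$. We use the Cartan decomposition and its volume formula [T, §3.3]. The group $G(F_v)$ is covered by sets $C\xi(\pi)C$, where $C$ is compact and $\xi$ runs over cocharacters of a maximal split torus. At good places $C=K_v$. With $\mathrm{vol}(K_v)=1$, such a set has volume
$$O\big(q^{\sum_{\alpha>0}|\langle\alpha,\xi\rangle|}\big),$$
uniformly in $v$. The sum is over the positive absolute roots.

Write $\xi=(\xi_i)$ in the standard coordinates of the root system, and put $|\xi|=\sum|\xi_i|$. On $C\xi(\pi)C$ the height is within a bounded factor of $q^{|\xi|}$, with equality at good places. For a standard basis vector, the root sum is $n-2$, $n$ or $n-1$ in the three types, which is $\kappa-1$. Hence the root sum is always at most $(\kappa-1)|\xi|$. This gives the bound.

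Now let $\ell\ge1$. Let $\Delta$ be the maximal order of a central division algebra of index $\delta$ over a local field with residue cardinality $q'$. Counting Hermite normal forms gives Hey's formula
$$\sum_{M\subset\Delta^{n/\delta}}[\Delta^{n/\delta}:M]^{-s/\delta}=\prod_{i=0}^{n/\delta-1}\big(1-q'^{\,\delta i-s}\big)^{-1},$$
where $M$ runs over $\Delta$-submodules of finite index. At a split unitary place we use the square of this series. Thus there are at most $(j+1)^{2n}q^{(n-\delta)j}$ local objects of height $q^j$. This suffices except in the orthogonal case with $\delta=1$.

In that case a local object $M$ is determined by
$$D=M^\vee/\Lambda^\vee=\sum_i(g_i\Lambda^\vee+\Lambda^\vee)/\Lambda^\vee.$$
By (1), $D$ is generated by classes of isotropic vectors. If $D\neq0$, choose such a generator $\pi^{-e}x$ of maximal order, with $x\in\Lambda^\vee$ primitive. Write $\Lambda^\vee=\mathfrak ox\oplus\Lambda'$. Then
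$$D=\langle\pi^{-e}x\rangle\oplus D',\qquad D'\subset F_v\Lambda'/\Lambda'.$$

The projective quadric is a compact manifold of dimension $n-2$, so there are $O(q^{(n-2)e})$ choices for the cyclic summand. This is uniform at good places by Hensel's lemma. Hey's formula in rank $n-1$ gives at most $(j+1)^{n-1}q^{(n-2)(j-e)}$ choices for $D'$. Summing over $e$ proves the bound. ∎

## 3. Distribution of the squarefree part

Fix one factor, with group $G$ over $F$. Adeles in this section are over $F$. Let $T$ be a finite set of places containing the bad ones, and let
$$K=K_T\times\prod_{v\notin T}K_v,$$
where $K_T$ is any compact open subgroup of $\prod_{v\in T}G(F_v)$. Put
$$[G]=G(F)\backslash G(\mathbb A),\qquad \Omega=[G]/G(F_\infty)K.$$
The set $\Omega$ is finite. The invariant probability measure on $[G]$ induces a measure $\mu$ on $\Omega$, positive at every point. Let $\omega_0$ be the class of $1$, and let $\rho$ denote right translation.

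Let $\mathcal P$ be the set of places outside $T$ that have neighbours. For $v\in\mathcal P$, averaging over neighbours defines an operator $P_v$ on $L^2(\Omega)$. If $\epsilon_v$ denotes averaging over $K_v$, then §2.2 gives
$$\epsilon_v\big(\rho(g)+\rho(g^{-1})\big)\epsilon_v=2P_v\quad\text{whenever }g\Lambda_v\text{ is a neighbour}.\tag{2}$$
The $P_v$ are commuting self-adjoint contractions. Fix an orthonormal basis of real joint eigenfunctions that includes the constant $1$.

We use two published theorems.

**Adelic mixing** [GMO, Theorem 1.11 and Corollary 1.12]. Let $H$ be a connected $F$-group that is absolutely almost simple, or simply connected and almost $F$-simple. If $\varphi,\psi\in L^2([H])$ are orthogonal to all automorphic characters, then $\langle\rho(h)\varphi,\psi\rangle\to0$ as $h\to\infty$ in $H(\mathbb A)$. For simply connected $H$, the only automorphic character is trivial.

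**Wirsing's theorem** [W; see also Te, §1]. Let $\alpha\ge0$ be multiplicative and bounded on prime powers, with $\sum_{p\le x}\alpha(p)\log p/p\sim\log x$. Let $\beta$ be real and multiplicative, with $|\beta|\le\alpha$. If $\sum_p(\alpha(p)-\beta(p))/p=\infty$, then
$$\sum_{m\le x}\beta(m)=o\Big(\sum_{m\le x}\alpha(m)\Big).$$

**Lemma 3.1.** *If $\varphi$ is a nonconstant real joint eigenfunction with eigenvalues $\lambda_v$, then*
$$\sum_{v\in\mathcal P}\frac{1-\lambda_v}{q_v}=\infty.$$

*Proof.* Suppose that the sum converges. Since $\sum_{\mathcal P}1/q_v=\infty$, we have $\lambda_v\to1$ along a sequence of places. Along it,
$$\|\rho(t_v)\varphi-\varphi\|^2=2(1-\lambda_v)\|\varphi\|^2\longrightarrow0.$$

*Step 1: reduction to characters.* Let $\iota:\tilde G\to G$ be the simply connected cover of the derived group, and let $H$ be an almost $F$-simple factor of $\tilde G$. The cocharacter defining $t_v$ acts nontrivially on $H$. This includes both factors in type $\mathrm{SO}_4$.

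For almost all $v$, choose $u_v\in H(\mathfrak o_v)$ with nontrivial reduction, in the unipotent subgroup expanded by $t_v$. Then $h_v=t_vu_vt_v^{-1}\notin H(\mathfrak o_v)$, so $h_v\to\infty$ in $H(\mathbb A)$. As $\iota(u_v)$ fixes $\varphi$, we also have $\rho(\iota(h_v))\varphi\to\varphi$.

For $x\in G(\mathbb A)$, define $\varphi_x(h)=\varphi(\iota(h)x)$ on $[H]$. The subgroup $\iota(H(\mathbb A))$ is normal, so uniqueness of the invariant measure gives
$$\langle\rho(\iota(h_v))\varphi,\varphi\rangle=\int_{[G]}\int_{[H]}\varphi_x(h\,xh_vx^{-1})\,\varphi_x(h)\,dh\,dx.$$
Pass to the limit, using mixing and dominated convergence. We obtain
$$\int_{[G]}\int_{[H]}\varphi_x^2=\|\varphi\|^2=\int_{[G]}\Big(\int_{[H]}\varphi_x\Big)^2.$$
Thus $\varphi_x$ is constant for almost every $x$, and by continuity for every $x$. Hence $\varphi$ is invariant under $\iota(\tilde G(\mathbb A))$.

In the symplectic case, $\varphi$ is therefore constant, a contradiction. In the other cases, $\iota(\tilde G(\mathbb A))$ contains all commutators. So $\varphi$ is a combination of characters of the finite abelian group
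$$G(\mathbb A)\big/G(F)\,G(F_\infty)\,K\,\iota(\tilde G(\mathbb A)).$$
Some nontrivial character $\psi$ occurs, and then $\lambda_v=\operatorname{Re}\psi(t_v)$ for all $v\in\mathcal P$.

*Step 2: characters.* Let $\nu$ be the spinor norm in the orthogonal case, and the reduced norm to the norm-one torus in the unitary case. Its kernel on $G(\mathbb A_f)$ is $\iota(\tilde G(\mathbb A_f))$.

The set $H^1(F_v,\tilde G)$ is trivial at finite places, and $H^1(F,\tilde G)$ is detected at real places [PR, Theorems 6.4 and 6.6]. With Lang's theorem at good places, the first fact shows that $\nu$ is surjective on finite adelic points. The second shows that $\nu(G(F))$ contains the square class of $y$, respectively $y/\bar y$, for every totally positive $y\in E^\times$.

Pull $\psi$ back to the finite ideles of $E$ along the surjection $y\mapsto y$ modulo squares, respectively $y\mapsto y/\bar y$. We obtain a nontrivial ray class character $\chi$ of $E$. For almost all $v\in\mathcal P$, it satisfies $\psi(t_v)=\chi(\mathfrak P)^{\pm1}$ for each prime $\mathfrak P$ of $E$ above $v$. The primes with $\chi(\mathfrak P)\ne1$ have positive density, so the sum in the lemma diverges. This is a contradiction. ∎

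An *$N$-selection* consists of a finite subset of $\mathcal P$, its support, and a neighbour at each place of the support. An *$M$-selection* is defined in the same way with elementary sublattices. The *norm* of a selection is the product of the $q_v$ over its support.

An $N$-selection is represented by an element $g\in G(\mathbb A_f)$ that is trivial off the support, so it has a class in $\Omega$. It lies *over* an $M$-selection $M$ if its support is contained in $\operatorname{supp}M$ and each of its neighbours lies above $M_v$.

**Proposition 3.2.** *Order selections by norm.*

1. *The number of selections of norm at most $Y$ is asymptotic to a positive multiple of $Y^\kappa$. Here $\kappa$ takes its $\ell=0$ value for $N$-selections and its $\ell\geq1$ value for $M$-selections.*
2. *The classes of $N$-selections are equidistributed with respect to $\mu$.*
3. *There is a partition $\mathcal P=\mathcal P_1\sqcup\mathcal P_2$ such that almost every $M$-selection $M$ has the following property. For each $\omega\in\Omega$ and $j\in\{1,2\}$, some $N$-selection over $M$ has class $\omega$ and support containing $\mathcal P_j\cap\operatorname{supp}M$.*
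4. *In the symplectic case, the support in part 3 can be taken to be all of $\operatorname{supp}M$.*

*Proof.* Let $m^{\kappa-1}\alpha(m)$ be the number of selections of norm $m$. By §2.2, $\alpha$ is multiplicative and bounded on prime powers. Moreover, $\alpha(p)$ is the number of degree-one primes of $E$ above $p$, up to $O(1/p)$.

Therefore $\sum\alpha(m)m^{-s}$ is $\zeta_E(s)$ times a function holomorphic for $\operatorname{Re}s>1/2$ and nonzero at $1$. The Wiener–Ikehara theorem and partial summation prove part 1.

The prime ideal theorem verifies the hypothesis on $\alpha$ in Wirsing's theorem. Hence, for numbers $\theta_v\in[-1,1]$,
$$\sum_{v\in\mathcal P}\frac{1-\theta_v}{q_v}=\infty
\quad\Longrightarrow\quad
\sum_{\substack{\text{selections}\\ \text{of norm}\le Y}}\ \prod_{v\in\mathrm{supp}}\theta_v=o(Y^\kappa).\tag{3}$$

Let $\varphi$ be a nonconstant basis function. Its average over the $N$-selections with a given support is $\varphi(1)\prod\lambda_v$. Lemma 3.1 and (3) prove part 2.

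There are only finitely many such $\varphi$. By alternating sufficiently long blocks of places, we can partition $\mathcal P$ so that every series in Lemma 3.1 diverges on both parts.

Given $M$, let $\mathcal X_v$ be the set of neighbours above $M_v$. For part 3, also put $\Lambda_v$ into $\mathcal X_v$ when $v\notin\mathcal P_j$. For part 4, add nothing. In both cases $|\mathcal X_v|$ depends only on $v$. Define
$$B_M\varphi(x)=\text{the average of }\varphi(xg)\text{ over }g\in\prod_{v\in\operatorname{supp}M}\mathcal X_v,$$
where lattices are identified with cosets of $K_v$.

Expand $\|B_M\varphi\|^2$ as an average of $\langle\rho(g'^{-1}g)\varphi,\varphi\rangle$. At each place, the two chosen lattices are equal or are neighbours. By (2),
$$\|B_M\varphi\|^2=\prod_{v\in\operatorname{supp}M}\theta_v,\qquad
\theta_v=\frac1{|\mathcal X_v|}+\Big(1-\frac1{|\mathcal X_v|}\Big)\lambda_v.$$
Whenever $|\mathcal X_v|\ge2$, we have $1-\theta_v\ge(1-\lambda_v)/2$. So (3) applies.

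The group $K$ permutes the $M$-selections of each norm. Thus $\sum_{\mathrm{norm}\,M\le Y}|B_M\varphi|^2$ is a function on $\Omega$, and
$$\sum_{\mathrm{norm}\,M\le Y}|B_M\varphi(1)|^2\le\frac1{\mu(\omega_0)}\sum_{\mathrm{norm}\,M\le Y}\|B_M\varphi\|^2=o(Y^\kappa).$$
For any $\varepsilon>0$, almost every $M$ therefore has $|B_M\varphi(1)|<\varepsilon$ for all nonconstant basis functions. The distribution of the classes of $\prod\mathcal X_v$ is then within $O(\varepsilon)$ of $\mu$. For small $\varepsilon$, every class occurs. This proves parts 3 and 4. ∎

## 4. Proof of Theorems 1 and 2

Fix $\ell$. An *object* is a member of the genus if $\ell=0$, and a virtual $\ell$-fold CSM otherwise. It is *actual* if it is a copy, respectively an $\ell$-fold CSM. Put $\operatorname{ind}(M)=[\Gamma:\Gamma\cap M]$.

An object is specified by its $S$-part and by local objects at the good places, almost all trivial. These choices are independent. The *core* of an object is obtained by replacing each elementary component at a good place of a dominant factor by $\Lambda_v$.

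**Step 1: cores are sparse.** We claim that
$$\sum_{\text{cores }C}\operatorname{ind}(C)^{-a}<\infty.\tag{4}$$
By Lemma 2.1, a good dominant place contributes a factor $1+O(q^{-2})$, since height $q$ is excluded. Any other good place contributes $1+O(q^{\kappa-1-ka})$, where $ka>\kappa$. The product of these factors converges.

For the $S$-part, put $\Gamma'=\bigoplus_{v\mid S}\Lambda_v^{k/\delta}$. There is an integer $e>0$ with
$$e\Gamma'\subset R\Gamma_S\subset e^{-1}\Gamma'\qquad(R\in\mathcal R).$$
These inclusions survive translation and intersection. So each $S$-part lies between $eM'$ and $e^{-1}M'$, for an object $M'$ formed from $\Gamma'$. Each $M'$ accounts for boundedly many $S$-parts, all of comparable index. The sum over $M'$ converges by Lemma 2.1. This proves (4).

**Step 2: objects with a fixed core.** Given $C$, let $T$ consist of the bad places and those where $C$ is nontrivial. The objects with core $C$ correspond to tuples of selections avoiding $T$, one for each dominant factor. They are $N$-selections if $\ell=0$ and $M$-selections otherwise. If their norms are $m_i$, the index is $\operatorname{ind}(C)\prod m_i^{k_i}$.

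We use the following consequence of partial summation and induction on $b$. Suppose that $b$ multisets in $[1,\infty)$ have counting functions $(\gamma_i+o(1))X^a$, with $\gamma_i\ge0$. Then their multiset of products has counting function
$$\Big(\frac{a^{b-1}}{(b-1)!}\prod_i\gamma_i+o(1)\Big)X^a(\log X)^{b-1}.\tag{5}$$
By Proposition 3.2(1), the number of objects with core $C$ and index at most $X$ is asymptotic to
$$\gamma(C)\operatorname{ind}(C)^{-a}X^a(\log X)^{b-1},\qquad\gamma(C)>0.$$
Allowing selections at all good places bounds this number by
$$O\big(\operatorname{ind}(C)^{-a}X^a(\log2X)^{b-1}\big),$$
uniformly in $C$.

Formula (5) also shows that limiting proportions in different factors multiply. In particular, a condition of density zero in one factor has density zero among tuples.

Suppose that the actual objects with core $C$ have a limiting proportion $\eta(C)$. Then (4) and dominated convergence give the required asymptotic formulas, with
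$$\hat c_\ell=\sum_C\frac{\gamma(C)}{\operatorname{ind}(C)^a},\qquad c_\ell=\sum_C\frac{\eta(C)\gamma(C)}{\operatorname{ind}(C)^a}.\tag{6}$$

**Step 3: the proportions exist.** If $\ell=0$, put $\mathcal N=\{C\}$. Otherwise, let $\mathcal N$ be the set of members of the genus containing $C$. Equality of covolumes shows that $\mathcal N$ is finite and that its members agree with $\Gamma$ outside $T$.

For each dominant factor choose $K$ as in §3, small enough to fix every member of $\mathcal N$. Let $(\Omega,\mu)$ now denote the product of the resulting class sets. For $N\in\mathcal N$, put
$$U_N=\{[g]\in\Omega:\ gN\text{ is a copy of }\Gamma\}.$$
The condition depends only on the class of $g$.

*Case $\ell=0$.* An object is actual exactly when its tuple has class in $U_C$. By Proposition 3.2(2), $\eta(C)=\mu(U_C)$.

*Case $\ell=1$.* Let $M$ have core $C$. The members $N'$ of the genus with $\Gamma\cap N'=M$ are exactly the lattices $gN$, where $\Gamma\cap N=C$ and $g$ is a tuple of $N$-selections over those of $M$, with the same supports. So $M$ is actual exactly when some such $g$ has class in
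$$U=\bigcup_{\Gamma\cap N=C}U_N.$$
In a non-symplectic factor, $g$ is uniquely determined and equidistributed. In a symplectic factor, every class is almost always available, by Proposition 3.2(4). Hence $\eta(C)$ is the measure of the projection of $U$ to the product of the non-symplectic class sets.

*Case $\ell\ge2$.* We show that $\eta(C)=1$ if
$$C=\Gamma\cap N_1\cap\dots\cap N_\ell\quad\text{for some }N_j\in\mathcal N\text{ with all }U_{N_j}\ne\emptyset,\tag{7}$$
and $\eta(C)=0$ otherwise. For $\ell=\infty$, any finite number of terms, at least two, is allowed.

Suppose that $M=\Gamma\cap\bigcap N'_j$ has core $C$, with copies $N'_j$. Replace their components at the selected places by $\Lambda_v$. The resulting $N_j$ satisfy (7). So without (7) there is no actual object with core $C$.

Conversely, assume (7). By Proposition 3.2(3), for almost every $M$ with core $C$ we can choose tuples $g_j$ over its selections, with $[g_j]\in U_{N_j}$. We can require $g_1$ to be nontrivial at every selected place in $\mathcal P_1$, and $g_2$ at every selected place in $\mathcal P_2$. Each $g_jN_j$ is then a copy. Checking each place gives
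$$\Gamma\cap\bigcap_jg_jN_j=M.$$

Thus $\eta(C)$ exists in all cases. Since $U_\Gamma$ contains the identity class, $\eta(\Gamma)>0$. Hence $c_\ell>0$, which proves Theorem 1.

If every factor is dominant, the definition of the genus gives $U_N\ne\emptyset$ for all $N$. Then (7) holds for every core, and (6) proves Theorem 2. ∎

## 5. Proof of Theorem 3

A rational lattice has one factor, which is not symplectic, with $F=\mathbb Q$ and $k=1$. Every $\Gamma_p$ is preserved by a reflection [OM, §91]. So our genus is the usual one and is the restricted product of the local orbits. It follows that $\hat f_\ell$ is multiplicative.

Adelic measure gives each isometry class a weight proportional to the reciprocal of its number of symmetries. Hence $\mu(U_N)=w$ for every $N$.

**Part 1.** By Step 3, $\eta(C)=w$ for $\ell=0$. For $\ell=1$ we have $w\le\eta(C)\le1$ and $\eta(\Gamma)=w$. Now apply (6).

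**Part 2.** If $w=1$, then $f_\ell=\hat f_\ell$ is multiplicative.

Conversely, suppose that $f_\ell$ is multiplicative, and fix a good prime $p$. Apply §4 with $S\cup\{p\}$ in place of $S$. An elementary sublattice at $p$ lies in exactly one member of the genus other than $\Gamma$. So the trivial core and all cores of index $p$ have the same proportion $\eta$. It is $w$ for $\ell\le1$ and $1$ for $\ell\geq2$.

Let $\sum'$ run over squarefree $m\le X$ prime to $S\cup\{p\}$. Then
$$\frac{\sum'f_\ell(m)}{\sum'\hat f_\ell(m)}\to\eta,\qquad\frac{\sum'f_\ell(pm)}{\sum'\hat f_\ell(m)}\to\eta\,\hat f_\ell(p).$$
Multiplicativity forces $f_\ell(p)=\hat f_\ell(p)$. Hence every neighbour of $\Gamma$ at every good prime is a copy. By induction on the support, every $N$-selection gives a copy. Proposition 3.2(2) now gives $w=1$.

**Part 3.** We use [EMMV, Theorem 3.1]: in fixed dimension $d\ge3$, the genera of pairwise inequivalent primitive integral positive definite forms, weighted by mass, equidistribute in the space of lattice shapes.

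Let $\varepsilon(M)$ be the proportion, by mass, of lattices in the genus of $M$ that are not triclinic. The shapes that are not triclinic form a closed null set. Hence $\varepsilon(M)\to0$ as the determinant of the primitive integral rescaling of $M$ tends to infinity.

Suppose that $M$ has an elementary component at $p$. Then $M_p$ is the sum of a hyperbolic plane scaled by $p$ and a unimodular lattice of rank $d-2>0$. So that determinant is divisible by $p$.

For a fixed core and a fixed bound $P$, only finitely many selections are supported on primes at most $P$. By dominated convergence, almost every virtual CSL has an elementary component at a prime greater than $P$. Thus $\varepsilon(M)$ has limiting mean zero over virtual CSLs.

Let $K$ be the stabilizer of $\Gamma$. The orbit $KM$ consists of virtual CSLs of the same index. As $x$ ranges over $\omega_0$, the lattice $xM$ is distributed, up to isometry, like a uniform member of $KM$. Therefore the proportion of members of $KM$ that are not triclinic is at most $\varepsilon(M)/\mu(\omega_0)$.

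It follows that almost every virtual CSL is triclinic. Since $c_\ell>0$, so is almost every actual CSL. ∎

**A counterexample for irrational lattices.** Let $e_1,\dots,e_4$ be orthogonal vectors whose squared lengths are linearly independent over $\mathbb Q$. Put
$$\Gamma=\sum_i\mathbb Ze_i+\mathbb Z\,\frac{e_1+e_2+e_3}3+\mathbb Z\,\frac{e_2+e_3+e_4}5.$$
A coincidence isometry preserves the square of each coordinate, so $\mathrm{OC}(\Gamma)$ consists of the sign changes. The first extra generator lies in $\Gamma\cap R\Gamma$ exactly when the first three signs agree. The second does exactly when the last three agree.

Hence $f_1(m)=1$ for $m\mid15$ and $f_1(m)=0$ otherwise, so $f_1$ is multiplicative. But the eight copies give $f_0(3)=f_0(5)=1$ and $f_0(15)=5$.

## 6. Euler factors

### 6.1 Proof of Theorem 4

The orbit of $L$ consists of all maximal lattices $N$. Each has a type $\lambda$ given by (1), and $[L:L\cap N]=p^{|\lambda|}$. Put
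$$n(\lambda)=\sum_i(i-1)\lambda_i=\sum_j\binom{\lambda'_j}2.$$
Maximality of $L$ implies
$$u\in L^\vee,\quad p^jQ(u)\in\mathbb Z_p\quad\Longrightarrow\quad p^ju\in L.\tag{8}$$

**Step 1: there are $H_\lambda$ lattices $L+N$ of type $\lambda$.** By (8), division by $p$ shows that the radical
$$\{x\in L/pL:\ (x,L)\equiv0,\ Q(x)\equiv0\}$$
has $z$ elements. The quotient by it is a nonsingular quadratic space of some dimension $d'$, with $p^{d'}=p^d/z$. Its Witt index is $r$, by Hensel's lemma.

This quotient has $\binom rm_p\prod_{i=1}^m(1+p^{d'-r-i})$ totally singular $m$-dimensional subspaces. Each has $z^m$ lifts meeting the radical trivially. The number of these lifts is therefore
$$\sigma_m=\binom rm_{\!p}\prod_{i=1}^m(z+p^{d-r-i}).$$

Write an ordered basis of the finite group $(L+N)/L$ as $(p^{-\lambda_i}x_i)_{i\le m}$, with $x_i\in L/p^{\lambda_i}L$. By (1), the reductions of the $x_i$ form a basis of one of the $\sigma_m$ subspaces, and
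$$Q(x_j)\equiv0,\qquad(x_i,x_j)\equiv0\pmod{p^{\lambda_j}}\qquad(i<j).$$
The $j$ equations for $x_j$ have independent differentials modulo $p$. So every such tuple lifts, one vector at a time, to an exact solution. This solution extends to hyperbolic pairs in $L$ and defines a lattice $N$ as in (1).

The number of tuples is
$$\sigma_m\,|\mathrm{GL}_m(\mathbb F_p)|\,p^{\sum_j(\lambda_j-1)(d-j)}.$$
We divide by the number of automorphisms of an abelian $p$-group of type $\lambda$, which is
$$p^{\sum_j\lambda_j'^2}\prod_j\prod_{i=1}^{\lambda'_j-\lambda'_{j+1}}(1-p^{-i}).$$
Since $\sum_j(\lambda_j-1)(d-j)=\sum_{j\ge2}\big(d\lambda'_j-\lambda'_j(\lambda'_j+1)/2\big)$, the quotient is $H_\lambda$.

**Step 2: lattices with a given intersection or sum.** Fix $N_0$ of type $\lambda$, use the basis (1) for $(L,N_0)$, and put $M=L\cap N_0$. If $L\cap N=M$, then (1) for $(L,N)$ shows that $N/M$ is a complement to $L^\vee/M$ in $M^\vee/M$. Conversely, such a complement on which $Q$ is integral has the discriminant of $L$, so it is maximal.

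These complements are generated by vectors
$$y_i=p^{-\lambda_i}e_i+\sum_{j\le m}c_{ij}e'_j+u_i\qquad(i\le m),$$
with uniquely determined $c_{ij}\in\mathbb Z/p^{\lambda_j}$ and $u_i\in L_0^\vee/L_0$. The conditions are $p^{\lambda_i}y_i\in M$ and
$$p^{-\lambda_i}c_{ii}+Q(u_i)\in\mathbb Z_p,\qquad
p^{-\lambda_i}c_{ji}+p^{-\lambda_j}c_{ij}+(u_i,u_j)\in\mathbb Z_p\quad(i<j).$$

There are $z(\lambda_i)$ choices of $u_i$, each determining $c_{ii}$. By (8), each satisfies $p^{\lambda_i}u_i\in L_0$.

For $i<j$, the condition $p^{\lambda_j}y_j\in M$ requires $p^{\lambda_i-\lambda_j}\mid c_{ji}$. This leaves $p^{\lambda_j}$ choices. Each determines $c_{ij}$, because $p^{\lambda_j}(u_i,u_j)\in\mathbb Z_p$.

So exactly $p^{n(\lambda)}\prod_i z(\lambda_i)$ lattices $N$ give the intersection $M$.

The sum $L+N$ determines $(L\cap N)^\vee=L^\vee+N$. Among the lattices just counted, $L+N=L+N_0$ holds exactly when all $u_i$ vanish. So each sum arises $p^{n(\lambda)}$ times.

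There are therefore $H_\lambda p^{n(\lambda)}$ lattices $N$ of type $\lambda$, and $H_\lambda/\prod z(\lambda_i)$ intersections. This proves the formula for $\hat f_1$.

**Step 3: summation.** Put $u=1/p$ and $(c;u)_m=\prod_{i=0}^{m-1}(1-cu^i)$. The $q$-Chu–Vandermonde identity [GR, §1.5] is
$$\sum_{m=0}^r\binom rm_{\!u}u^{\binom m2}\frac{(y;u)_m}{(c;u)_m}\Big(-\frac cy\Big)^m=\frac{(c/y;u)_r}{(c;u)_r}.\tag{9}$$
Take $c=p^{d-2}t$. Then
$$H_\lambda p^{n(\lambda)}t^{|\lambda|}=\sigma_mp^{\binom m2}t^m\prod_{j\ge2}\binom{\lambda'_{j-1}}{\lambda'_j}_{\!u}u^{\lambda'_j(\lambda'_j-1)}c^{\lambda'_j}.$$

Let $S_m$ be the sum of the last product over all $\lambda$ with $m$ parts. It is determined by
$$S_0=1,\qquad S_m=\sum_{j=0}^m\binom mj_{\!u}u^{j(j-1)}c^jS_j.$$
The limit $y\to\infty$ of (9) shows that $S_m=1/(c;u)_m$. Finally, (9) with $y=-p^{d-r-1}/z$ gives
$$\sum_{m=0}^r\frac{\sigma_mp^{\binom m2}t^m}{(c;u)_m}=\prod_{j=0}^{r-1}\frac{1+zp^jt}{1-p^{d-2-j}t}.\qquad∎$$

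### 6.2 Hypercubic lattices

At odd primes, $\mathbb Z^d$ agrees with $D_d$. If $8\nmid d$, then $D_d$ is also maximal at $2$. Let $H_\lambda$ be its numbers at $2$, and let $Z(t)$ be its factor for $\hat f_0$.

**Proposition 6.1.** *The factors at $2$ of $\hat f_0$ and $\hat f_1$ for $\mathbb Z^d$ are, respectively,*
$$Z(t),\qquad\sum_\lambda2^{-m}H_\lambda t^{|\lambda|}\qquad\text{if }4\nmid d,$$
$$(1+2t)Z(t),\qquad\sum_\lambda(2^{-m}+4^{-m}t)H_\lambda t^{|\lambda|}\qquad\text{if }d\equiv4\pmod8.$$
*Here $m$ is the number of parts of $\lambda$.*

*Proof.* The space $\mathbb Q_2^d$ has no even unimodular lattice, since its maximal lattices are not unimodular. So all its unimodular lattices $N$ are odd, and they are isometric to $I=\mathbb Z_2^d$ [OM, §93].

Apply (1) to the even sublattices of $I$ and $N$, obtaining a type $\lambda$. Both $I$ and $N$ arise by replacing $L_0$ with an overlattice of index $2$ on which the bilinear form is integral. The discriminant form of $D_d$ gives one such overlattice if $4\nmid d$, and three otherwise.

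If $I$ and $N$ use the same overlattice, then $I/(I\cap N)$ has type $\lambda$. Otherwise its type is $\lambda$ with an extra part $1$. This proves the formulas for $\hat f_0$.

For $M=I\cap N$, we have $M^\vee/M=I/M\oplus N/M$. The two summands are isotropic and in perfect duality. The unimodular lattices meeting $I$ in $M$ are therefore the graphs of the skew-symmetric $\mathbb Q/\mathbb Z$-valued pairings on $N/M$.

A group of type $\lambda$ has $2^{n(\lambda)+m}$ such pairings. With an extra part $1$, it has $2^{n(\lambda)+2m+1}$. Dividing by these numbers proves the formulas for $\hat f_1$. ∎

## 7. Proof of Theorem 5

**The spectrum.** We use reflections, as Zou [Zo] does for $\mathbb Z^d$. The lattice $A_4$ has class number one and splits off a hyperbolic plane at every prime. So for every $m\geq1$ it has a primitive vector $x$ with $Q(x)=m$.

Write $x\in\mathbb Z^5$, with coordinate sum zero. In $A_5$, the products of $x$ with the roots $e_i-e_6$ generate $\mathbb Z$. In $D_5$, its products with the roots $e_i\pm e_j$ generate $\mathbb Z$, because its five coprime coordinates cannot all be odd.

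Each lattice $\Gamma$ in the theorem contains $A_5$ or $D_5$. Thus $(x,\Gamma)=\mathbb Z$, and in particular $x$ is primitive in $\Gamma$. The reflection $y\mapsto y-(x,y)x/m$ has CSL $\{y\in\Gamma:m\mid(x,y)\}$, which has index $m$.

**The pointwise asymptotic.** Let $K$ be the stabilizer of $\Gamma$. Each $\Gamma_p$ splits off a hyperbolic plane, so the spinor norms of $K$ contain all local units. By Step 2 of Lemma 3.1, every $K$-invariant automorphic character comes from an unramified ray class character of $\mathbb Q$, and so is trivial.

Hence $\varphi=\mathbf 1_{U_\Gamma}-w$ is orthogonal to all automorphic characters. Summing over the members $g\Gamma$ of the genus with index $m$, we obtain
$$f_0(m)-w\hat f_0(m)=\sum_g\varphi(g)=\frac1{\mu(\omega_0)}\sum_g\big\langle\rho(g)\varphi,\ \mathbf 1_{\omega_0}-\mu(\omega_0)\big\rangle.$$
These $g$ tend to infinity uniformly as $m\to\infty$. Since $\mathrm{SO}_d$ is absolutely almost simple for $d\geq5$, mixing shows that the right side is $o(\hat f_0(m))$.

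**The exact series.** The eleven listed lattices have class number one (see [LK]), so $f_\ell=\hat f_\ell$. The eight root lattices are maximal at every prime.

At primes not dividing the determinant, all $z(j)$ equal $1$. There $r=(d-1)/2$ for odd $d$. For even $d$, we have $r=d/2$ if $(-1)^{d/2}\det\Gamma$ is a square in $\mathbb Q_p$, and $r=d/2-1$ otherwise.

The remaining data follow from the discriminant forms and the reductions modulo $p$.

| lattice | $p$ | $r$ | $z(1),z(2),z(3),\dots$ |
|---|---|---|---|
| $A_5$ | 2 | 2 | $1,2,2,\dots$ |
| $A_5$ | 3 | 1 | $3,3,3,\dots$ |
| $A_6$ | 7 | 2 | $7,7,7,\dots$ |
| $D_5$ | 2 | 1 | $2,2,4,4,\dots$ |
| $D_6$ | 2 | 2 | $2,4,4,\dots$ |
| $D_7$ | 2 | 3 | $2,2,4,4,\dots$ |
| $E_6$ | 3 | 2 | $3,3,3,\dots$ |
| $E_7$ | 2 | 3 | $1,2,2,\dots$ |

The Dirichlet series are the products over $p$ of the factors in Theorem 4, with $t=p^{-s}$. For $\mathbb Z^5,\mathbb Z^6,\mathbb Z^7$, use Proposition 6.1 at $2$. ∎

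For example, $E_8$ has
$$\sum_m\frac{f_0(m)}{m^s}=\frac{\zeta(s-3)\prod_{j=0}^6\zeta(s-j)}{\prod_{j=0}^3\zeta(2s-2j)}=1+\frac{135}{2^s}+\frac{1120}{3^s}+\frac{11790}{4^s}+\frac{19656}{5^s}+\cdots,$$
$$\sum_m\frac{f_1(m)}{m^s}=1+\frac{135}{2^s}+\frac{1120}{3^s}+\frac{10215}{4^s}+\frac{19656}{5^s}+\cdots.$$
For $\mathbb Z^3$, both formulas give the factor $1$ at $2$ and $(1+p^{-s})/(1-p^{1-s})$ at odd $p$. This recovers the cubic series of [B, BPR].

## References

[B] M. Baake, *Solution of the coincidence problem in dimensions $d\le4$*, in: The Mathematics of Long-Range Aperiodic Order, Kluwer, 1997; arXiv:math/0605222.

[BPR] M. Baake, P. Pleasants, U. Rehmann, *Coincidence site modules in 3-space*, Discrete Comput. Geom. 38 (2007).

[BZ] M. Baake, P. Zeiner, *Geometric enumeration problems for lattices and embedded $\mathbb Z$-modules*, in: Aperiodic Order, Vol. 2, Cambridge, 2017; arXiv:1709.07317.

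[C1] G. Chenevier, *Statistics for Kneser $p$-neighbors*, arXiv:2104.06846.

[C2] G. Chenevier, *Unimodular hunting*, arXiv:2410.18788.

[EMMV] M. Einsiedler, G. Margulis, A. Mohammadi, A. Venkatesh, *Effective equidistribution and property $(\tau)$*, J. Amer. Math. Soc. 33 (2020); arXiv:1503.05884.

[FMT] J. Franke, Yu. Manin, Yu. Tschinkel, *Rational points of bounded height on Fano varieties*, Invent. Math. 95 (1989).

[GMO] A. Gorodnik, F. Maucourant, H. Oh, *Manin's and Peyre's conjectures on rational points and adelic mixing*, Ann. Sci. Éc. Norm. Supér. 41 (2008); arXiv:math/0601127.

[GPR] S. Gelbart, I. Piatetski-Shapiro, S. Rallis, *Explicit Constructions of Automorphic $L$-functions*, Lecture Notes in Math. 1254, Springer, 1987.

[GR] G. Gasper, M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge, 2004.

[LK] D. Lorch, M. Kirschmer, *Single-class genera of positive integral lattices*, LMS J. Comput. Math. 16 (2013).

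[MS] A. Murase, T. Sugano, *Shintani function and its application to automorphic $L$-functions for classical groups I*, Math. Ann. 299 (1994).

[OM] O. T. O'Meara, *Introduction to Quadratic Forms*, Springer, 1963.

[PR] V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.

[T] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, Part 1 (1979).

[Te] G. Tenenbaum, *Moyennes effectives de fonctions multiplicatives complexes*, arXiv:1709.01315.

[W] E. Wirsing, *Das asymptotische Verhalten von Summen über multiplikative Funktionen II*, Acta Math. Acad. Sci. Hungar. 18 (1967).

[Z] P. Zeiner, *Multiplicativity in the theory of coincidence site lattices*, arXiv:1212.4528.

[Zo] Y. M. Zou, *Indices of coincidence isometries of the hypercubic lattice $\mathbb Z^n$*, arXiv:math/0608732.
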